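# A Master Theorem for regularized M-estimators under every i.i.d. design of finite variance

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We observe $Ax_0+z\in\mathbb R^m$ and estimate $x_0\in\mathbb R^n$ by

$$\hat x\in\arg\min_x\ \mathcal L(Ax_0+z-Ax)+\mathcal R(x),\qquad m/n\to\delta\in(0,\infty),$$

with convex loss $\mathcal L$ and convex penalty $\mathcal R$. For Gaussian $A$, the Master Theorem of Thrampoulidis, Abbasi and Hassibi [TAH] gives the limit of $\|\hat x-x_0\|^2/n$. Section 7 of that paper poses the extension to non-Gaussian designs, for arbitrary loss and penalty, as an open problem.

**Previous results.**

- Bellec and Koriyama [BK] proved existence and uniqueness for the scalar problem of [TAH], for separable penalties and separable Lipschitz losses.
- Universality is known for ridge-penalized smooth separable losses [EK], for classes of penalized least squares [PH], and for phase transitions and the constrained Lasso [OT].
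- Han and Shen [HS] prove universality for separable losses, assuming a sup-norm bound on the estimator under the non-Gaussian design. They verify this bound for ridge, the Lasso and regularized robust regression, the last with $6+\varepsilon$ moments. Montanari and Saeed [MS] work over parameter sets on which projections of the data are asymptotically Gaussian.
- Lovig, Wang and Fan [LWF] prove universality of message passing for certain classes of non-separable denoisers.
- Yaakoubi, Louart, Tiomoko and Liao [YLTL] describe failures of universality by a score of the form "data applied to the mean estimator, plus a Gaussian", assuming a non-Gaussian min–max principle. Zhang, Louart, Tiomoko and Liao [ZLTL] prove such a description for smooth separable losses, data satisfying a Poincaré inequality, and a strongly convex or Lasso penalty.

**What is new.** We allow any i.i.d. design with mean zero and finite variance. Loss and penalty may both be non-separable and non-smooth. We assume neither strong convexity nor any bound on the estimator.

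1. Theorem 1 characterizes the error whether or not it is universal. The non-Gaussian correction enters on the penalty side as well as the loss side.
2. Theorem 2 shows that the formula of [TAH] is universal under conditions involving only Gaussian denoising problems. For least squares it is universal for every convex penalty and signal covered by [TAH], provided $\|z\|_\infty=o(\sqrt n)$.
3. Section 6 gives an explicit non-universal formula for least squares with outliers. It also shows that the extra conditions in Theorem 2 cannot be dropped.

Some of the works above give rates, or allow dependent or non-identically distributed entries. We do not.

## 2. Results

Let $A=(X_{ij}/\sqrt n)$, where the $X_{ij}$ are i.i.d. copies of a fixed variable $X$ with $\mathbb EX=0$ and $\mathbb EX^2=1$. The vectors $x_0,z$ are deterministic; random ones are discussed below. "Whp" means with probability tending to one. Put $w=(x-x_0)/\sqrt n$ and

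$$f(w)=\frac{\mathcal R(x_0+\sqrt n\,w)-\mathcal R(x_0)}n,\qquad \ell(y)=\frac{\mathcal L(z-\sqrt n\,y)-\mathcal L(z)}n,\qquad g=\ell^*.$$

The normalized error $\hat w$ minimizes $\Phi(w)=f(w)+\ell(Aw)$. Our standing assumption fixes the scale.

**(A)** The function $f$ is convex and lower semicontinuous, may take the value $+\infty$, and satisfies $f(0)=0$ and $f(w)\ge-C(1+\|w\|)$. The function $\ell$ is finite and convex, and for each $r$,
$$\Lambda(r):=\sup_n\ \sup\{\|u\|:u\in\partial\ell(y),\ \|y\|\le r\}<\infty.$$

Note that $g\ge0$, with equality on $\partial\ell(0)$.

### The general formula

For $\psi\in\{f,g\}$, a *state* of $\psi$ is a pair $\theta=(\mu,\sigma)$ with $\mu\in\operatorname{dom}\psi$ and $\sigma\ge0$. For any pair $(\mu,\sigma)$, write

$$|\theta|^2=\|\mu\|^2+\sigma^2,\qquad N_\theta=\operatorname{Law}\Big(\sum_j\mu_jX_j+\sigma G\Big).$$

Here the $X_j$ are copies of $X$, $G$ is standard normal, and all are independent. Let $\check N$ be the reflection of a law $N$. For a centered law $N$, the notation $y\sim N$ means that the coordinates of $\sqrt n\,y$ are i.i.d. with law $N$. Define

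$$V_\psi(\theta;N)=\sup\Big\{\mathbb E[\langle y,v\rangle-\psi(v)]:\ y\sim N,\ \ \mathbb Ev=\mu,\ \ \mathbb E\|v-\mu\|^2\le\sigma^2\Big\},$$

where the supremum is over joint laws of $(y,v)$.

Fix $R>0$, put $c_0=2+\sqrt\delta$, and fix $R'>\Lambda(c_0(R+1))$. For states $\theta=(\mu,\sigma)$ of $f$ and $\omega=(\nu,s)$ of $g$, set

$$H(\theta,\omega)=V_g(\omega;N_\theta)-V_f(\theta;\check N_\omega),\qquad M_n(\alpha)=\inf_{|\theta|=\alpha}\ \sup_{|\omega|\le R'}H(\theta,\omega).$$

The function $H$ is deterministic and convex–concave.

Let $\mathcal A$ be the set of asymptotic minimizers of $M_n$. That is, $\alpha\in\mathcal A$ if, along some subsequence, there are $\alpha_n\to\alpha$ in $[0,R]$ with $M_n(\alpha_n)-\inf_{[0,R]}M_n\to0$. This set is nonempty and compact.

**Theorem 1.** *Assume (A) and $R\notin\mathcal A$. Then whp $\Phi$ has a minimizer, and in probability*

$$\min\Phi-\inf_{[0,R]}M_n\to0,\qquad \sup_{\hat w\in\arg\min\Phi}\operatorname{dist}(\|\hat w\|,\mathcal A)\to0.$$

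*In particular, if $\mathcal A=\{\alpha_*\}$, then $\|\hat x-x_0\|^2/n\to\alpha_*^2$ in probability.*

### Universality

Let $\gamma$ have i.i.d. $N(0,1/n)$ coordinates. For $\psi\in\{f,g\}$, $c\in\mathbb R$ and $\tau>0$, put

$$e_{\psi,n}(c,\tau)=\mathbb E\max_v\Big\{c\langle\gamma,v\rangle-\psi(v)-\frac\tau2\|v\|^2\Big\},$$

and let $v_\psi(c,\tau)$ be the maximizer.

**(B)** The functions $e_{f,n}$ and $e_{g,n}$ converge pointwise to finite limits $e_f$ and $e_g$.

These functions are jointly convex, even in $c$ and nonincreasing in $\tau$. By convexity the convergence is locally uniform. Define

$$q_\psi(c,r)=\inf_{\tau>0}\Big\{e_\psi(c,\tau)+\frac{\tau r^2}2\Big\},\qquad M(\alpha)=\sup_{\beta\ge0}\{q_g(\alpha,\beta)-q_f(\beta,\alpha)\}.$$

In the notation of [TAH], $e_g=\delta L$ and $e_f(c,\tau)=c^2/(2\tau)-\lambda F(c/\tau,\lambda/\tau)$. Thus $M$ is their function $\sup_{\beta,\tau_h}\inf_{\tau_g}\mathcal D$, where

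$$\mathcal D(\alpha,\tau_g,\beta,\tau_h)=\frac{\beta\tau_g}2+e_g(\alpha,\tau_g/\beta)-\frac{\alpha\tau_h}2-e_f(\beta,\tau_h/\alpha).$$

Call $\psi$ **flat** if $\|\mathbb Ev_\psi(c,\tau)\|_\infty\to0$ locally uniformly in $(c,\tau)$. For the penalty, this says that the proximal denoiser of $x_0$ in Gaussian noise has bias $o(\sqrt n)$ in sup norm.

**Theorem 2.** *Assume (A) and (B), and that $M$ has a unique minimizer $\alpha_*$ on $[0,\infty)$. Then $\|\hat x-x_0\|^2/n\to\alpha_*^2$ in probability, uniformly over minimizers, in each of these cases.*

*(a) $X$ is Gaussian.*

*(b) $\mathcal L=\frac12\|\cdot\|^2$ and $\|z\|_\infty=o(\sqrt n)$.*

*(c) Both $f$ and $g$ are flat, and one of the following nondegeneracy conditions holds:*

- *$\mathcal D$ has a saddle point $(\alpha_*,\tau_g^*,\beta_*,\tau_h^*)$ with positive coordinates;*
- *for some $k>0$, $M(\alpha_*+t)-M(\alpha_*)\ge t^k$ for all small $t>0$.*

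Case (a) is the theorem of [TAH]. The second nondegeneracy condition allows $\alpha_*=0$.

**Checking flatness.** We have $c\gamma-\tau v_f\in\partial f(v_f)$, and $v_g$ is a subgradient of $\ell$. So flatness holds, for every signal and noise, when the subgradients of $\mathcal R$ and $\mathcal L$ are uniformly $o(\sqrt n)$ in sup norm. This covers:

- the absolute, Huber and quantile losses;
- $\ell_1$, group Lasso and SLOPE with bounded weights;
- total variation on graphs of bounded degree;
- the nuclear norm $\sqrt d\,\|\cdot\|_*$ on $d\times d$ matrices, where $n=d^2$.

A separable penalty built from a fixed finite convex function is flat if $\|x_0\|_\infty=o(\sqrt n)$, because proximal maps are nonexpansive. The same holds for a separable loss if $\|z\|_\infty=o(\sqrt n)$.

**Relation to the hypotheses of [TAH].** Their normalization condition and Assumption 1 imply (A) and (B), conditionally on $(x_0,z)$, almost surely along a further subsequence of any subsequence. This suffices for convergence in probability.

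Indeed, their subgradient conditions give $\Lambda<\infty$, reading the bound in their Assumption 1(b) as $O(\sqrt n)$, as their proof does. Convergence of the envelope at $c=0$ gives $f\ge-C-\|w\|^2/2$, and convexity then gives the linear bound. The random envelopes are $O(1+\|\gamma\|^2)$, so convergence in probability gives convergence of expectations at rational $(c,\tau)$. Convexity extends this to all $(c,\tau)$.

**Borrowed ideas.** Separating large from small coordinates is from [OT]. Lindeberg replacement in a softened optimum is from [KM, HS]. Obtaining the upper bound by duality is due to Stojnic [S]. Optimization over random vectors is used in [BK], following Montanari–Ruan–Sohn–Yan and Celentano–Montanari–Wei.

## 3. Four lemmas

We write $W_2$ for the quadratic Wasserstein distance and $\preceq$ for convex order. Adding an independent centered variable increases a law in convex order.

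**Lemma 1.** *For bounded states and centered laws of bounded variance, the following hold.*

1. *$-\psi(\mu)\le V_\psi(\theta;N)\le-\psi(\mu)+C$.*
2. *$V_\psi$ is nondecreasing in $\sigma$. As a function of $N$, it is $C$-Lipschitz for $W_2$ and nondecreasing for $\preceq$.*
3. *$V_\psi(\theta;N)$ is concave and upper semicontinuous in $\theta$. Both $V_\psi(\theta;N_\omega)$ and $V_\psi(\theta;\check N_\omega)$ are convex and continuous in $\omega$.*

*Proof.* (1) For the lower bound take $v=\mu$. For the upper bound use Jensen and Cauchy–Schwarz.

(2) Monotonicity in $\sigma$ is clear. Given $(y,v)$, attach $y'\sim N'$ by coupling coordinatewise with $y$, conditionally independently of $v$. An optimal $W_2$ coupling gives the Lipschitz bound. If $N\preceq N'$, Strassen's theorem gives a coupling with $\mathbb E[y'\mid y,v]=y$, which preserves the objective.

(3) Realize $y$ on one probability space as a linear function of $\omega$. Replacing $v$ by $\mathbb E[v\mid y]$, we may take $v$ in $L^2$ of that space. Then $V_\psi$ is a supremum of affine functions of $\omega$, and continuity follows from (2). The constraints are jointly convex in $(v,\theta)$, which gives concavity. Upper semicontinuity follows from weak compactness in $L^2$ and weak lower semicontinuity of $v\mapsto\mathbb E\psi(v)$. ∎

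By part 1, there is a constant $C_1$ such that the supremum defining $M_n$ on $[0,R]$ may be restricted to the compact convex set

$$\Omega=\{\omega:|\omega|\le R',\ g(\nu)\le C_1\}.$$

Part 3 justifies every use of Sion's minimax theorem below.

**Lemma 2.** *The laws $N_\theta$ with $|\theta|\le C$, over all dimensions, are uniformly square integrable. Hence they form a $W_2$-totally bounded family. If $\mu=\xi+\mu'$ with disjoint supports, and $r^2=\|\mu'\|^2+\sigma^2$, then $W_2(N_{(\mu,\sigma)},N_{(\xi,r)})\to0$ uniformly as $\|\mu'\|_\infty\to0$.*

*Proof.* Split $X$ into a bounded centered variable and a centered variable of small variance. This splits each sum into a part bounded in $L^4$ and a part small in $L^2$, which proves uniform square integrability. The last assertion is Lindeberg's central limit theorem together with equality of second moments. ∎

The next lemma shows that, in a suitable near-maximizer, large coordinates come only from the mean.

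**Lemma 3.** *Fix $\varepsilon>0$ and a centered, finitely supported law $N$. Let $\omega=(\nu,s)$ be a state of $g$ with $|\omega|\le R'$, and let $y\sim N$. There is a map $v=v(y)$ that is feasible for $V_g(\omega;N)$, attains it within $\varepsilon$, and is $R'^2/(2\varepsilon)$-Lipschitz. Moreover, there are deterministic $I\subset[m]$, $b=\nu_I$ and $t\ge0$ with these properties.*

1. *Whp, $\|v\|\le R'+o(1)$, and $v$ is within $o(1)$ of a vector $b+u'$ with*
$$u'_I=0,\qquad\|u'\|_\infty\le C\log n/\sqrt n,\qquad\|u'\|=t+o(1).$$
2. *$N_{(b,t)}$ is within $o(1)$ in $W_2$ of a law that is $\preceq N_\omega$.*

*Proof.* Put $\kappa=2\varepsilon/R'^2$. Maximize $\mathbb E[\langle y,v\rangle-g(v)-\kappa\|v\|^2/2]$ over feasible maps. This is a finite-dimensional problem on a compact set, and its solution attains $V_g$ within $\varepsilon$.

Take atoms $y_1,y_2$ of masses $p_1,p_2$, with values $v_1,v_2$. For small $h>0$, move $v_1$ by $h(v_2-v_1)/p_1$ and $v_2$ by $h(v_1-v_2)/p_2$. This preserves the mean and does not increase the expectation of any convex function of $v$. The new map is therefore feasible, and optimality gives

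$$\kappa\|v_1-v_2\|^2\le\langle y_1-y_2,v_1-v_2\rangle.$$

This is the Lipschitz bound.

Changing $k$ coordinates of $y$ moves it by $O(\sqrt{k/n})$. By the bounded differences inequality, the Hamming distance from $y$ to a set of probability at least $1/2$ is at least $k$ with probability at most $2e^{-k^2/m}$. Apply this to the median level sets of a $1/\kappa$-Lipschitz function $\chi$. Its median and mean then differ by $O(n^{-1/4})$, and

$$\mathbb P(|\chi(y)-\mathbb E\chi(y)|>h)\le C'e^{-c'nh^4},\tag{1}$$

with constants depending on $N$ and $\kappa$.

Let $k=\lfloor n/\log^2n\rfloor$. Take a $1/2$-net of the unit sphere in each $k$-dimensional coordinate subspace. There are at most $(5m)^k=e^{O(n/\log n)}$ points in total. Apply (1), with $h=\log^{-1/5}n$, to the corresponding linear functionals of $v$, and to $\|v\|$. Whp,

$$\max_{|I'|\le k}\|(v-\nu)_{I'}\|=o(1),\qquad\|v\|^2=\mathbb E\|v\|^2+o(1).$$

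Let $I$ and $I'$ index the $k$ largest coordinates, in absolute value, of $\nu$ and of $v-\nu$ respectively. Put

$$u'=\nu_{I^c}+(v-\nu)_{(I\cup I')^c},\qquad s'^2=\mathbb E\|v-\nu\|^2,\qquad t^2=\|\nu_{I^c}\|^2+s'^2.$$

Then $\|v-b-u'\|=o(1)$ and $\|u'\|_\infty\le C/\sqrt k$. Since $b\perp u'$, part 1 follows. By Lemma 2, $N_{(b,t)}$ is within $o(1)$ of $N_{(\nu,s')}\preceq N_\omega$. ∎

**Lemma 4.** *Let $Y$ be a fixed bounded variable with mean zero and variance one, and let $B=(Y_{ij}/\sqrt n)$ have i.i.d. entries. Consider finite families $w_k=a+w'_k$ $(k\in S)$ and $u_l=b+u'_l$ $(l\in T)$ of bounded norm, with $\log(|S||T|)=O(n\log n)$. Suppose that $a,w'_k,b,u'_l$ are supported on $J,J^c,I,I^c$ respectively, and that, uniformly,*

$$\|w'_k\|_\infty\le\frac{\log^3n}{\sqrt n},\quad\|u'_l\|_\infty\le\frac{C\log n}{\sqrt n},\quad\|w'_k\|=r+o(1),\quad\|u'_l\|=t+o(1).$$

*For arbitrary real numbers $f_k,g_l$, put $Z=\min_k\max_l\{\langle u_l,Bw_k\rangle+f_k-g_l\}$. Then, with probability at least $1-\exp(-c\varepsilon^2n/\log^2n)$,*

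$$Z\ge\mathbb E\min_k\{f_k+\langle y',w_k\rangle\}+\mathbb E\max_l\{\langle y,u_l\rangle-g_l\}-\varepsilon-o(1).$$

*Here $y\sim N^Y_{(a,r)}$ and $y'\sim N^Y_{(b,t)}$, where $N^Y$ is defined with $Y$ in place of $X$.*

*Proof.* **Replacement.** Condition on the entries outside $I^c\times J^c$, and write $Z=\min_k\max_l Z_{kl}$. With $\beta=n\log^2n$, put

$$Z_\beta=-\beta^{-1}\log\sum_k\Big(\sum_le^{\beta Z_{kl}}\Big)^{-1}.$$

Then $|Z-Z_\beta|\le\beta^{-1}\log(|S||T|)=o(1)$.

For $(i,j)\in I^c\times J^c$, each $Z_{kl}$ is affine in $Y_{ij}$ with slope at most $\Delta=Cn^{-3/2}\log^4n$ in absolute value. The chain rule gives $|\partial^3Z_\beta/\partial Y_{ij}^3|\le C\beta^2\Delta^3$. Replace these entries one at a time by standard normals. The first two moments match, so Taylor's formula bounds the total change in $\mathbb EZ_\beta$ by

$$O(n^2\beta^2\Delta^3)=O(n^{-1/2}\log^{16}n).$$

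**Comparison.** Gordon's inequality [G] states that, for any real numbers $c_{kl}$,

$$\mathbb E\min_k\max_l\{\langle u'_l,\mathbf Gw'_k\rangle+G\|u'_l\|\|w'_k\|+c_{kl}\}\ge\mathbb E\min_k\max_l\{\|w'_k\|\langle\mathbf g,u'_l\rangle+\|u'_l\|\langle\mathbf h,w'_k\rangle+c_{kl}\},$$

where $\mathbf G,\mathbf g,\mathbf h,G$ have independent standard normal entries. Apply it with all Gaussians divided by $\sqrt n$, and with

$$c_{kl}=\langle b,Ba\rangle+\langle B^\top b,w'_k\rangle+\langle Ba,u'_l\rangle+f_k-g_l.$$

The term containing $G$ contributes $o(1)$, and so does replacing the norms by $r$ and $t$. The right side then separates into a minimum over $k$ and a maximum over $l$. The terms $\langle b,Ba\rangle$, $\langle y',a\rangle$ and $\langle y,b\rangle$ have mean zero. This proves the bound for $\mathbb EZ$, without the $\varepsilon$.

**Concentration.** Let $k_*$ be a minimizing index. Changing $Y_{ij}$ increases $Z$ by at most

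$$2\|Y\|_\infty n^{-1/2}\big(|b_i|+C\log n/\sqrt n\big)\,|w_{k_*,j}|.$$

The squares of these numbers always sum to at most $v_n=O(\log^2n/n)$. Under this condition, the one-sided bounded differences inequality [BLM, Theorem 6.7], applied to $-Z$, gives $\mathbb P(Z<\mathbb EZ-\varepsilon)\le e^{-\varepsilon^2/(2v_n)}$. ∎

## 4. A non-Gaussian Gordon inequality, and the proof of Theorem 1

**Proposition 5.** *Let $R,R'>0$ be arbitrary. Let $f,g$ be lower semicontinuous convex functions bounded below by $-C(1+\|\cdot\|)$, with $g(u_0)\le0$ for some $\|u_0\|\le R'$. Let $K\subset[0,R]$ be closed, let $\varepsilon>0$, and put*

$$U=\{u:\|u\|\le R'+\varepsilon,\ \|A^\top u\|\le c_0(R'+1)\}.$$

*Then whp*

$$\inf_{\|w\|\in K}\ \sup_{u\in U}\{\langle u,Aw\rangle+f(w)-g(u)\}\ge\inf_KM_n-\varepsilon.$$

*The same holds with the two dimensions exchanged.*

*Proof.* The argument applies to both orders of the dimensions. It suffices to prove, for small $\varepsilon$, the bound with error $C\varepsilon$ and with probability at least $1-\varepsilon-o(1)$. Constants $C$ do not depend on $n$ or $\varepsilon$. Terms $o(1)$ may depend on $\varepsilon$, and they are uniform over the cells defined in Step 3.

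**Step 1: finitely many dual strategies.** Use Lemma 2 to divide the laws $N_\theta$ with $|\theta|\le\max(R,R')$ into $p$ classes, with $p$ independent of $n$. Class $i$ lies within $\varepsilon$ of a centered, finitely supported law $N_i$.

For each pair $(i,j)$, consider those $\omega\in\Omega$ with $N_\omega$ in class $j$. If there are any, choose one, $\omega_{ij}$, that maximizes $V_g(\omega;N_i)$ among them within $\varepsilon$. By Lemma 1, for every such $\omega$ and every $|\theta|\le R$,

$$V_g(\omega_{ij};N_i)-V_f(\theta;\check N_{\omega_{ij}})\ge V_g(\omega;N_i)-V_f(\theta;\check N_\omega)-C\varepsilon.\tag{2}$$

Let $v_{ij}$ be the map that Lemma 3 gives for $\omega_{ij}$ and $N_i$.

**Step 2: removing the tails.** For any $\eta>0$ we can realize $X=Y+D+D'$ with these properties:

- all three variables are centered;
- $Y$ is bounded, has variance one, and is independent of $D$;
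- $D'$ is bounded, and $\|D\|_{L^2},\|D'\|_{L^2}\le\eta$.

For bounded $X$ take $Y=X$. Otherwise write $X=(1-\chi)Y_0+\chi Y_1$. Here $Y_0$ and $Y_1$ have the laws of $X$ given $|X|\le h$ and given $|X|>h$, the variable $\chi$ is Bernoulli with mean $\mathbb P(|X|>h)$, and all three are independent. Take

$$Y=\frac{Y_0-\mathbb EY_0}{\operatorname{sd}Y_0},\qquad D=(1-\chi)\mathbb EY_0+\chi Y_1,\qquad D'=(1-\chi)(Y_0-\mathbb EY_0)-Y,$$

with $h$ large.

Accordingly, $A=B+A_D+A_{D'}$. For bounded centered i.i.d. entries, the operator norm divided by $\sqrt n$ converges to $1+\sqrt\delta$ times their standard deviation [YBK]. So, if $\eta\le\varepsilon$, whp $\|B\|\le1+\sqrt\delta+\varepsilon$ and $\|A_{D'}\|\le C\varepsilon$.

The maps $v_{ij}$ were chosen before $\eta$, and $\mathbb E_D\mathbb E_y\|A_D^\top v_{ij}(y)\|^2\le C\eta^2$. Choose $\eta$ so small that, with probability at least $1-\varepsilon$,

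$$\mathbb E_y\|A_D^\top v_{ij}(y)\|^2\le\varepsilon^3\quad\text{for all }i,j.$$

Condition on such an $A_D$. This does not change the law of $B$.

Fix $(i,j)$ and write $v=v_{ij}$. Let $T=T_{ij}$ be the set of atoms $l$ of $y\sim N_i$ at which part 1 of Lemma 3 holds and $\|A_D^\top v(l)\|\le\varepsilon$. Then $\mathbb P(y\in T)\ge1-2\varepsilon$ for large $n$, and $\log|T|=O(n)$. For $l\in T$, let $u_l=b+u'_l$ be the approximation to $v(l)$ from Lemma 3, and put $g_l=g(v(l))$. When the two operator norm bounds hold,

$$v(l)\in U,\qquad\langle v(l),Aw\rangle\ge\langle u_l,Bw\rangle-C\varepsilon\qquad(l\in T,\ \|w\|\le R).\tag{3}$$

We also claim that

$$\mathbb E_{y\sim N_i}\max_{l\in T}\{\langle y,u_l\rangle-g_l\}\ge V_g(\omega_{ij};N_i)-C\varepsilon.\tag{4}$$

Near-optimality of $v$ and $\omega_{ij}\in\Omega$ give $\mathbb Eg(v)\le C$. Since $g(v)+C(1+\|v\|)\ge0$, some $l_0\in T$ has $g_{l_0}\le C$. In (4), choose $l=y$ when $y\in T$, and $l=l_0$ otherwise.

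Compare the result with $\langle y,v(y)\rangle-g(v(y))$. On $T$ we lose $o(1)$. Off $T$ we lose at most $C(1+\|y\|)(1+\|v(y)\|)$. This quantity is at most $C$ whp, and it is always bounded by a constant depending on $\varepsilon$. The expected loss is therefore at most $C\varepsilon+o(1)$, which proves (4).

**Step 3: cells.** For $w\in\operatorname{dom}f$ with $\|w\|\in K$, let $\tilde w$ be obtained by rounding each coordinate toward zero to a multiple of $1/n$. Let $J=\{j:|w_j|>\log^3n/\sqrt n\}$ and $a=\tilde w_J$. Group the vectors $w$ into cells according to $(J,a,\lfloor n\|w\|\rfloor)$. Since $|J|\le R^2n/\log^6n$, there are at most $\exp(Cn/\log^5n)$ cells.

Fix a nonempty cell. Let $\alpha\in K$ be the supremum of its norms, and put $r^2=\alpha^2-\|a\|^2$. Throughout the cell, $\|\tilde w_{J^c}\|=r+o(1)$. For each value of $\tilde w$, choose a representative in the cell at which $f$ is within $\varepsilon$ of its infimum among the cell's vectors with that rounding. The set $S$ of representatives satisfies $\log|S|=O(n\log n)$.

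Let $i$ be the class of $N_{(a,r)}$, and put

$$\Theta=\{(\mu,\sigma):\mu\in\operatorname{conv}S,\ \sigma\ge0,\ \|\mu\|^2+\sigma^2\le\alpha^2\}.$$

Given $\theta\in\Theta$, increase $\sigma$ to obtain $\theta'$ with $|\theta'|=\alpha$. We have $\|\mu_J-a\|\le n^{-1/2}$ and $\|\mu_{J^c}\|_\infty=o(1)$. By Lemma 2, $N_{\theta'}$ is within $o(1)$ of $N_{(a,r)}$. Lemma 1 now gives

$$\max_{\omega\in\Omega}\{V_g(\omega;N_i)-V_f(\theta;\check N_\omega)\}\ge\max_{\omega\in\Omega}H(\theta',\omega)-C\varepsilon\ge M_n(\alpha)-C\varepsilon.$$

By Sion's theorem, a single $\omega\in\Omega$ achieves this bound for all $\theta\in\Theta$. Let $j$ be the class of $N_\omega$. By (2),

$$V_g(\omega_{ij};N_i)-V_f(\theta;\check N_{\omega_{ij}})\ge M_n(\alpha)-C\varepsilon\qquad(\theta\in\Theta).\tag{5}$$

**Step 4: comparison in a cell.** Apply Lemma 4 to the pairs $(\tilde w,f(w))$, $w\in S$, and $(u_l,g_l)$, $l\in T_{ij}$. Replacing the laws $N^Y$ by $N$ costs at most $C\eta$. By (4), the second expectation in Lemma 4 is at least $V_g(\omega_{ij};N_i)-C\varepsilon$.

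In the first expectation, the minimizer is a random element of $S$. Its mean and standard deviation form a state $\theta\in\Theta$. This expectation is therefore at least

$$-V_f(\theta;\check N_{(b,t)})-C\varepsilon\ge-V_f(\theta;\check N_{\omega_{ij}})-C\varepsilon-o(1),$$

by part 2 of Lemma 3.

By (5), $Z\ge M_n(\alpha)-C\varepsilon$ except with probability $\exp(-c_\varepsilon n/\log^2n)$. This survives a union bound over the cells. Finally, by (3), the min–max in the proposition, restricted to a cell, is at least $Z-C\varepsilon$. ∎

**Proof of Theorem 1.** Since $\ell=g^*$, Proposition 5 gives, for each closed $K\subset[0,R]$, whp

$$\inf_{\|w\|\in K}\Phi(w)\ge\inf_KM_n-\varepsilon.\tag{6}$$

For an upper bound, let $0<\rho<R$. Apply the proposition to $(-A^\top,g,f)$, with radii $(R',\rho)$ and $K=[0,R']$. This exchanges the arguments of $H$ and changes its sign. Put $W=\{w:\|w\|\le\rho+\varepsilon,\ \|Aw\|\le c_0(\rho+1)\}$. Whp,

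$$\sup_{\|u\|\le R'}\inf_{w\in W}\{\langle u,Aw\rangle+f(w)-g(u)\}\le\sup_{|\omega|\le R'}\inf_{|\theta|\le\rho}H+\varepsilon\le\inf_{[0,\rho]}M_n+\varepsilon.$$

By Fenchel duality we may exchange the supremum and infimum on the left. For $w\in W$, the supremum over $\|u\|\le R'$ equals $\Phi(w)$, by the choice of $R'$. Thus whp

$$\min_{\|w\|\le\rho+\varepsilon}\Phi(w)\le\inf_{[0,\rho]}M_n+\varepsilon.\tag{7}$$

Choose $\eta>0$ with $\max\mathcal A+3\eta<R$. Let $K=\{\alpha\in[0,R]:\operatorname{dist}(\alpha,\mathcal A)\ge\eta\}$, which contains $R$. Write $M_n^*=\inf_{[0,R]}M_n$. By the definition of $\mathcal A$, for all sufficiently small $\varepsilon\in(0,\eta)$ and all large $n$, we have $\inf_KM_n\ge M_n^*+3\varepsilon$.

Apply (7) with $\rho=\max\mathcal A+\eta$. Whp some $w_1$ with $\|w_1\|<R$ has $\Phi(w_1)\le M_n^*+\varepsilon$. By (6), whp $\Phi(w)\ge M_n^*+2\varepsilon$ whenever $\|w\|\in K$. Convexity along segments from $w_1$ extends this to $\|w\|>R$.

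Hence minimizers exist, and their norms lie within $\eta$ of $\mathcal A$. Inequality (6) with $K=[0,R]$ completes the statement about the minimum value. ∎

## 5. Proof of Theorem 2

Fix $R>\alpha_*$. We show that $\mathcal A=\{\alpha_*\}$. Let $\mathcal G_c$ denote the law $N(0,c^2)$.

Each $q_\psi(\cdot,r)$ is upper semicontinuous, being an infimum of continuous functions. Since $e_f\ge0$, the function $q_f(\cdot,r)$ is finite. It is also convex and even, hence continuous and nondecreasing on $[0,\infty)$.

In case (b), put $\zeta=z/\sqrt n$. Then $g(u)=\|u+\zeta\|^2/2$ and $\mathbb Ev_g=-\zeta/(1+\tau)$, so $g$ is flat. Moreover,

$$V_g(\omega;N)=-\tfrac12\|\nu+\zeta\|^2+\max_{0\le t\le s}\big\{t\sqrt{m/n}\,\operatorname{sd}(N)-t^2/2\big\}.\tag{8}$$

This depends on $N$ only through its variance.

**Step 1: reduced norms.** Call $\psi$ *split* if we are in case (c), or if we are in case (b) and $\psi=g$. Split functions are flat. If $\psi$ is not split, the noise generated by a state $\theta$ of $\psi$ can be replaced exactly by $\mathcal G_{|\theta|}$ in $H$, by Gaussianity or by (8).

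Choose $t_n\to0$ so slowly that $\|\mathbb Ev_\psi(c,\tau)\|_\infty/t_n\to0$ for every split $\psi$ and all $(c,\tau)$. Let $\theta_n=(\mu_n,\sigma_n)$ be bounded states of $\psi$. If $\psi$ is split, let $\xi_n$ keep the coordinates of $\mu_n$ that exceed $t_n$ in absolute value. Otherwise put $\xi_n=0$. Along a subsequence,

$$\|\mu_n-\xi_n\|^2+\sigma_n^2\to r^2.$$

We call $r$ the *reduced norm*. We need three facts.

**(F1)** *Replacing the noise generated by $\theta_n$ by $\mathcal G_r$ increases the other function's value $V$ by at most $o(1)$, uniformly over bounded states.*

In the split case, deleting $\xi_n$ decreases the noise in convex order, and Lemma 2 applies to what remains. In the other case the replacement is exact up to $o(1)$.

**(F2)** *For every $c\ge0$, $\limsup V_\psi(\theta_n;\mathcal G_c)\le q_\psi(c,r)$.*

Let $v_*=v_\psi(c,\tau)$. Since $c\gamma-\tau v_*\in\partial\psi(v_*)$, every feasible $v$ satisfies

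$$\begin{aligned}\mathbb E[c\langle\gamma,v\rangle-\psi(v)]&\le e_{\psi,n}(c,\tau)+\tau\,\mathbb E\big[\langle v_*,v\rangle-\|v_*\|^2/2\big]\\&\le e_{\psi,n}(c,\tau)+\tfrac\tau2\,\mathbb E\|v-\xi_n\|^2+\tau\langle\mathbb Ev_*,\xi_n\rangle.\end{aligned}$$

The last term tends to zero, because either $\xi_n=0$, or $\psi$ is split and $\|\xi_n\|_1\le C/t_n$. Take the limit, then the infimum over $\tau$.

**(F3)** *If $q_\psi(c,r)>-\infty$, $r'>r$ and $\varepsilon>0$, there are states $\theta'_n$ of norm $r'$ with $\liminf V_\psi(\theta'_n;\mathcal G_c)\ge q_\psi(c,r)-\varepsilon$. Their noise can be replaced by $\mathcal G_{r'}$ in $H$ with error $o(1)$.*

Put $\tau_0=2\varepsilon/r'^2$, and let $\tau_n$ minimize $e_{\psi,n}(c,\tau)+\tau r'^2/2$ over $\tau\ge\tau_0$. The limit of these convex functions is at least $q_\psi(c,r)+\tau(r'^2-r^2)/2$. So $\tau_n$ exists for large $n$ and is bounded.

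Let $v=v_\psi(c,\tau_n)$. Since $\partial_\tau e_{\psi,n}(c,\tau_n)=-\mathbb E\|v\|^2/2$, we have $\mathbb E\|v\|^2\le r'^2$, with equality unless $\tau_n=\tau_0$. Take $\theta'_n$ with mean $\mathbb Ev$ and norm $r'$. Then

$$V_\psi(\theta'_n;\mathcal G_c)\ge e_{\psi,n}(c,\tau_n)+\tfrac{\tau_n}2\mathbb E\|v\|^2\ge q_\psi(c,r)-\varepsilon-o(1).$$

In the split case, flatness and Lemma 2 give the statement about the noise.

**Step 2: upper bound.** By Sion's theorem, $M_n^*=\max_{\omega\in\Omega}\inf_{|\theta|\le R}H$. Let $\omega_n$ attain the maximum. From any subsequence, pass to a further one with reduced norm $\beta$.

For $\alpha'\in(\alpha_*,R)$, take $\theta'_n$ from (F3) with $(\psi,c,r,r')=(f,\beta,\alpha_*,\alpha')$. By (F1)–(F3),

$$\limsup H(\theta'_n,\omega_n)\le q_g(\alpha',\beta)-q_f(\beta,\alpha_*)+\varepsilon.$$

Let $\alpha'\downarrow\alpha_*$ and $\varepsilon\downarrow0$. This gives $\limsup M_n^*\le M(\alpha_*)$.

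**Step 3: lower bound.** Let $\alpha\in\mathcal A$. By Step 2, along a subsequence there are states $\theta_n$ of $f$ with $|\theta_n|\to\alpha$ and $\sup_\omega H(\theta_n,\omega)\le M(\alpha_*)+o(1)$. We may assume that they have reduced norm $r$ and that $\|\xi_n\|\to d$. Then $\alpha^2=r^2+d^2$.

Suppose that $c\in[0,R]$ and $\eta\ge0$ satisfy, uniformly over $|\omega|\le R'$,

$$V_g(\omega;N_{\theta_n})\ge V_g(\omega;\mathcal G_c)-\eta-o(1).\tag{9}$$

We claim that

$$\sup_{\beta\ge0}\{q_g(c,\beta)-q_f(\beta,r)\}\le M(\alpha_*)+\eta.\tag{10}$$

For $\beta<\beta'<R'$ with $q_g(c,\beta)>-\infty$, test $H(\theta_n,\cdot)$ on the states from (F3) with parameters $(g,c,\beta,\beta')$. By (9) and (F2),

$$q_g(c,\beta)-q_f(\beta',r)\le M(\alpha_*)+\eta+\varepsilon.$$

Letting $\beta'\downarrow\beta$ and $\varepsilon\downarrow0$ proves the bound for $\beta<R'$.

Larger $\beta$ add nothing. To see this, put $\Lambda_0=\Lambda(c_0(R+1))<R'$. Monotonicity of $\partial\ell$ gives $\|v_g(c,\tau)\|\le\|u\|$ for every $u\in\partial\ell(c\gamma)$. So whp $\|v_g(c,\tau)\|\le\Lambda_0$ for all $\tau$. The exceptional event contributes $o(1)$ to $e_{g,n}(c,\tau)$, since the integrand is $O(1+\|\gamma\|^2)$. Hence $e_g(c,\tau)+\tau\Lambda_0^2/2$ is nondecreasing in $\tau$, and $q_g(c,\beta)$ is constant for $\beta\ge\Lambda_0$. Since $q_f(\beta,r)$ is nondecreasing in $\beta$, (10) follows.

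By (F1), (9) holds with $c=r$ and $\eta=0$. So $M(r)\le M(\alpha_*)$, and $r=\alpha_*$. In cases (a) and (b) we have $d=0$, and the proof is complete.

**Step 4: $d=0$ in case (c).** Put

$$\Gamma(t)=\sup_{\beta\ge0}\{q_g(\alpha_*+t,\beta)-q_f(\beta,\alpha_*)\}-M(\alpha_*).$$

Either nondegeneracy condition gives a polynomial lower bound on $\Gamma$ near zero. For the second condition, use $\Gamma(t)\ge M(\alpha_*+t)-M(\alpha_*)$, which holds because $q_f$ is nondecreasing in its second argument.

For the first condition, let $\mathcal D_*$ be the saddle value. One saddle inequality gives $M(\alpha_*)\le\mathcal D_*$. The other, with monotonicity of $e_f$ in $\tau$, gives

$$q_g(\alpha_*+t,\beta_*)\ge\mathcal D_*+\frac{(\alpha_*+t)\tau_h^*}2+e_f\Big(\beta_*,\frac{\tau_h^*}{\alpha_*+t}\Big)\ge\mathcal D_*+\frac{t\tau_h^*}2+q_f(\beta_*,\alpha_*).$$

Thus $\Gamma(t)\ge t\tau_h^*/2$.

Now suppose $d>0$, and put $S_n=\sum_j\xi_{n,j}X_j/\|\xi_n\|$. These variables have variance one and are uniformly square integrable. So $\mathbb E|S_n|\ge2c_1$ for some $c_1>0$.

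Every centered variable $Z$ with $|Z|\le c_1$ satisfies $Z\preceq S_n$. Indeed, for $h\ge0$,

$$\mathbb E(\pm S_n-h)_+\ge(c_1-h)_+\ge\mathbb E(\pm Z-h)_+.$$

Take for $Z$ the variable $tG$ clipped to $[-c_1,c_1]$, with $0<t\le1$. Its $L^2$ distance from $tG$ is at most $e^{-c_1^2/(4t^2)}$. By Lemmas 1 and 2, (9) then holds with

$$c=\sqrt{\alpha_*^2+d^2t^2},\qquad\eta=Ce^{-c_1^2/(4t^2)}.$$

By (10), $\Gamma(c-\alpha_*)\le Ce^{-c_1^2/(4t^2)}$. But $c-\alpha_*\ge d^2t^2/(2R)$, which contradicts the polynomial lower bound as $t\downarrow0$. Hence $d=0$ and $\alpha=\alpha_*$. ∎

## 6. Beyond universality

A few gross outliers make the noise on the penalty side non-Gaussian. Theorem 1 then reduces to a problem with one extra scalar variable per outlier.

**Corollary 6.** *Assume (A) and $\mathcal L=\frac12\|\cdot\|^2$. Let $z/\sqrt n=(c,\zeta')$, where $c\in\mathbb R^k$ is fixed, $\|\zeta'\|_\infty\to0$ and $\|\zeta'\|\to\rho>0$. Then, uniformly for $\alpha\in[0,R]$,*

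$$M_n(\alpha)=\max_{\substack{b\in\mathbb R^k,\ \beta\ge0\\\|b\|^2+\beta^2\le R'^2}}\Big\{\beta\sqrt{\delta\alpha^2+\rho^2}-\frac{\beta^2+\rho^2+\|b-c\|^2}2-Q_n(\alpha;N_{(b,\beta)})\Big\}+o(1),$$

*where*

$$Q_n(\alpha;N)=\inf_{\tau>0}\Big\{\frac{\tau\alpha^2}2+\mathbb E_{y\sim N}\max_w\Big[\langle y,w\rangle-f(w)-\frac\tau2\|w\|^2\Big]\Big\}.$$

*Proof.* By Lagrange duality, $Q_n(\alpha;N)=\sup_{|\theta|\le\alpha}V_f(\theta;N)$. Use (8), monotonicity of $V_f$ in $\sigma$, and Sion's theorem. Lowering $s$ to the maximizing $t$ in (8) can only decrease $Q_n$, so

$$M_n(\alpha)=\max_{|\omega|\le R'}\Big\{\sqrt{m/n}\,\alpha s-\frac{s^2+\|\nu+\zeta\|^2}2-Q_n(\alpha;\check N_\omega)\Big\}.$$

Write $\nu=(-b,\nu')$. Delete the coordinates of $\nu'$ that exceed $\|\zeta'\|_\infty^{1/2}$ in absolute value. By convex order this does not increase $Q_n$, and it increases $\|\nu'+\zeta'\|^2$ by at most $o(1)$. By Lemma 2, we may then replace $\check N_\omega$ by $N_{(b,\beta)}$, where $\beta^2=\|\nu'\|^2+s^2$.

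For fixed $\beta$, the maximum of $\sqrt\delta\,\alpha s-\langle\nu',\zeta'\rangle$ is $\beta\sqrt{\delta\alpha^2+\rho^2}+o(1)$. It is attained with $\nu'$ a bounded multiple of $\zeta'$, which has no deleted coordinates for large $n$. ∎

The following examples show that the extra hypotheses of Theorem 2 cannot be dropped. In all three, $x_0=0$.

**The condition on the noise in (b).** Take the Lasso, $\mathcal R=\lambda\|\cdot\|_1$, with $z=c\sqrt n\,e_1$ and $0<c<\lambda$. Here

$$M(\alpha)=\sup_{\beta\ge0}\Big\{\beta\sqrt{\delta\alpha^2+c^2}-\tfrac12(\beta^2+c^2)-\alpha\big\|(\beta|G|-\lambda)_+\big\|_{L^2}\Big\}.$$

Taking $\beta$ small shows that $M$ is coercive and that the supremum is attained at some $\beta>0$. So $M$ is strictly convex and has a unique minimizer.

For Rademacher entries, $\|A^\top z\|_\infty=c<\lambda$, so $\hat x=0$. For Gaussian entries, let $\sqrt n\,w_j$ be $cX_{1j}$ soft-thresholded at $\lambda$. Then $\Phi(tw)=t^2\|Aw\|^2/2-t\|w\|^2$ for $t\ge0$, so whp $\min\Phi$ is below a negative constant. Since $\Phi(\hat w)\ge-c\|A\|\|\hat w\|$, the error stays bounded away from zero. Thus $o(\sqrt n)$ cannot be relaxed to $c\sqrt n$, however small $c$ is.

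**Flatness of the penalty in (c).** Take $z=0$ and $\mathcal L=\|\cdot\|_1$. Let $\mathcal R(x)=\frac12(x_1-c\sqrt n)^2$ on the line $\mathbb Re_1$ and $+\infty$ elsewhere, with $c>\delta$. Then $g$ is flat, and $M(\alpha)=\frac12(c-\alpha)_+^2-\frac12c^2+\delta\alpha\sqrt{2/\pi}$ has quadratic growth at its minimizer. Direct minimization gives $\|\hat w\|\to c-\delta\,\mathbb E|X|$, which depends on the law of $X$.

**Nondegeneracy in (c).** Take $z=0$ and $\mathcal L(v)=\sum_i(|v_i|-1)_+$, and let $\mathcal R$ be the convex indicator of $\mathbb Re_1$. Both functions are flat by symmetry, and $M(\alpha)=\delta\,\mathbb E(\alpha|G|-1)_+$ has the unique minimizer $0$. For Rademacher entries, however, $x=\sqrt n\,e_1$ is a minimizer, with normalized error $1$.

## References

- [BK] P. Bellec, T. Koriyama. Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. arXiv:2312.13254.
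- [BLM] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- [EK] N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* 170 (2018).
- [G] Y. Gordon. Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50 (1985); On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Lecture Notes in Math.* 1317 (1988).
- [HS] Q. Han, Y. Shen. Universality of regularized regression estimators in high dimensions. *Ann. Statist.* 51 (2023).
- [KM] S. Korada, A. Montanari. Applications of the Lindeberg principle in communications and statistical learning. *IEEE Trans. Inform. Theory* 57 (2011).
- [LWF] M. Lovig, T. Wang, Z. Fan. On universality of non-separable approximate message passing algorithms. arXiv:2506.23010.
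- [MS] A. Montanari, B. Saeed. Universality of empirical risk minimization. COLT 2022.
- [OT] S. Oymak, J. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference* 7 (2018).
- [PH] A. Panahi, B. Hassibi. A universal analysis of large-scale regularized least squares solutions. NeurIPS 2017.
- [S] M. Stojnic. A framework to characterize performance of LASSO algorithms. arXiv:1303.7291.
- [TAH] C. Thrampoulidis, E. Abbasi, B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. *IEEE Trans. Inform. Theory* 64 (2018); arXiv:1601.06233.
- [YBK] Y. Yin, Z. Bai, P. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. *Probab. Theory Related Fields* 78 (1988).
- [YLTL] M. C. Yaakoubi, C. Louart, M. Tiomoko, Z. Liao. Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.
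- [ZLTL] T. Zhang, C. Louart, M. Tiomoko, Z. Liao. An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.
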